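\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tE}{\widetilde E}

\begin{document}

\title[There is no Whittaker-Shannon formula]{There is no Whittaker-Shannon
formula on a stratified group other than the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the Heisenberg group, or any graded Lie group of dimension at
least two, and let $PW_\omega(D)$ be a Paley-Wiener space of a sub-Laplacian
on $G$.

We prove that there is no set $\Lambda\subset G$ for which restriction to
$\Lambda$ is an isomorphism of $PW_\omega(D)$ onto $l_2(\Lambda)$. As a
consequence, the Nyquist density is attained neither by a sampling set nor by
an interpolating set.

It also follows that on every compact sub-Riemannian manifold of dimension at
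least two, interpolation by eigenfunctions becomes ill conditioned as the
bandwidth grows, for any choice of nodes and weights.
\end{abstract}

\maketitle

{\bf 1.} The Whittaker-Shannon formula makes two assertions about a
band-limited function on the line. The function can be recovered stably from
its values on a lattice, and these values can be prescribed arbitrarily in
$l_2$. Pesenson [21] carried the first assertion over to the Heisenberg group,
where he recovered Paley-Wiener functions from any sufficiently fine lattice
by means of splines. For stratified groups see [22], [12]. Here we decide
whether the two assertions can hold together, on a lattice or on any other
set. They cannot, unless the group is the line (Theorem 9).

Necessary density conditions of Landau's type [16] are available on these
groups by [13]. The general results of Bownik and van Velthoven [2], [3] give
sampling sets and interpolating sets of density arbitrarily close to the
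critical one. Theorem 10 settles the critical case: this density is never
attained. Since stratified groups are the tangent spaces of sub-Riemannian
manifolds at regular points, we also obtain a theorem on all compact
manifolds of this kind (Theorem 11).

For $G=\mathbb R^n$ the question is the old problem of a Riesz basis of
exponentials on a ball. It was recently solved by Ortega-Cerd\`a [19] and
Wan [25], and our results are new for noncommutative groups. Invariance alone
is not an obstruction, because some left-invariant spaces on the Heisenberg
group do have a Whittaker-Shannon formula [6]. Obstructions of Balian-Low
type (for nilpotent groups see [11]) rest on good localization, while the
reproducing kernel of a Paley-Wiener space is not even integrable.

We take from [19] the outline of the proof of Theorem 8. One compares two
projections, passes to a stationary model, twists it by characters, and finds
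two strictly nested projections as the character crosses a sphere. This
argument requires that for a typical character of the sphere the cutoff
$\omega$ be an eigenvalue only on invariant vectors, and that can fail already
on the Heisenberg group. A Schr\"odinger representation is equivalent to all
its twists, so an eigenvalue at height $\omega$ never moves. The main new step
is Theorem 5. In every representation it splits the eigenspace at $\omega$
into a part below the cutoff and a part above it. Lemma 6 then shows that an
immovable eigenvalue always comes from an equivalence of the twists.

Let $G$ be a connected and simply connected Lie group with a graded Lie
algebra $\fg$. Thus $\fg$ has a basis $X_1,\dots,X_n$ with positive integer
degrees $d_j$ such that $[X_i,X_j]$ is a combination of those $X_k$ for which
$d_k=d_i+d_j$. We regard the $X_j$ as left-invariant vector fields and use
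exponential coordinates $x_1,\dots,x_n$, in which Haar measure is Lebesgue
measure. Put $Q=\sum d_j$. We fix a set $J$ of indices such that the $X_j$,
$j\in J$, generate $\fg$, and consider
$$D=-\sum_{j\in J}X_j^2 .$$
This includes every sub-Laplacian of a stratified group. It also includes the
Laplace-Beltrami operator of any left-invariant metric in which the layers are
orthogonal. Let $d$ be the left-invariant control distance of these fields and
$B_r$ the ball of radius $r$ about the identity $e$. Haar measure is doubling
and $|B_{r+1}|/|B_r|\to1$ as $r\to\infty$ [24], [23].

Let $U$ be the complex enveloping algebra of $\fg$. Representations of $G$ are
unitary and act in separable spaces, and $U$ acts on the space $H^\infty$ of
smooth vectors. We use three standard facts.

\smallskip
(R1) For any representation $\sigma$ the operator $\sigma(D)$ is nonnegative
and essentially self-adjoint on $H^\infty$. We denote its closure by the same
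symbol. Then $H^\infty$ is the intersection of the domains of all powers of
$\sigma(D)$, and $e^{-\sigma(D)}=\sigma(p_1)$, where the heat kernel $p_1$ is a
Schwartz function on $G$ [8], [24].

(R2) Every representation is a direct integral of irreducible ones. An
irreducible representation $\pi$ is either a character or is induced from a
connected normal subgroup of codimension one. It maps $C^*(G)$ onto the
compact operators, so that $\pi(D)$ has compact resolvent [5].

(R3) Two irreducible representations with the same kernel in $U$ are
equivalent. This is due to Dixmier; see [7], [20].
\smallskip

The characters of $G$ are $\chi_\xi(\exp X)=e^{i\xi(X)}$, where $\xi$ belongs
to the annihilator $\fa\subset\fg^*$ of $[\fg,\fg]$. We put
$\sigma_\xi=\sigma\otimes\chi_\xi$ and give $\fa$ the Euclidean norm
$$|\xi|^2=\sum_{j\in J}\xi(X_j)^2=\chi_\xi(D).$$
Since $\fg$ is nilpotent, $\dim G\ge2$ implies $\dim\fa\ge2$.
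\bigskip

{\bf 2.} Fix $\omega>0$. All constants may depend on $G$, $D$ and $\omega$.
Let $E(\sigma)$ be the spectral projection of $\sigma(D)$ for $[0,\omega]$. A
vector $v$ in its range equals $\sigma(p_1)w$ with $\|w\|\le e^\omega\|v\|$.
Hence for every $u\in U$
\begin{equation}\label{bern}
\|\sigma(u)v\|\le C_u\|v\|,\qquad v\in\Ran E(\sigma),
\end{equation}
where $C_u$ does not depend on $\sigma$.

Let $R$ be the right regular representation and $E=E(R)$. The Paley-Wiener
space of [21] is $PW_\omega(D)=\Ran E$. By \eqref{bern} and the local Sobolev
inequality it consists of smooth functions and has reproducing kernels $k_x$.
They are left translates of $k_e$, and we put
$$N_\omega=\|k_x\|^2=k_e(e)>0 .$$

Suppose that a set $\Lambda$ has a bounded number of points in each unit ball.
We apply the Sobolev inequality in the balls $\lambda B_2$, add the results
and use \eqref{bern}. For $u\in U$ and $f\in PW_\omega(D)$ this gives
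\begin{equation}\label{pp}
\sum_{\lambda\in\Lambda}\ \sup_{\lambda B_1}|uf|^2\le C\|f\|^2 .
\end{equation}
For fixed $f$ the part of the sum with $\lambda\notin B_s$ tends to zero as
$s\to\infty$. Both statements are uniform over sets with a given bound on the
number of points in a unit ball. Integration along horizontal curves gives
\begin{equation}\label{osc}
\sum_{\lambda\in\Lambda}\ \sup_{y\in\lambda B_\varepsilon}
|f(y)-f(\lambda)|^2\le C\varepsilon^2\|f\|^2,\qquad 0<\varepsilon\le1 .
\end{equation}
In particular $\|k_x-k_y\|\le Cd(x,y)$.

A set $\Lambda$ is called {\it sampling} with bounds $A,B>0$ if
$$A\|f\|^2\le\sum_{\lambda\in\Lambda}|f(\lambda)|^2\le B\|f\|^2,
\qquad f\in PW_\omega(D).$$
It is called {\it interpolating} with bounds $A,B$ if for all finite sums
$$A\sum|c_\lambda|^2\le\Big\|\sum c_\lambda k_\lambda\Big\|^2
\le B\sum|c_\lambda|^2 .$$
It is {\it complete interpolating} if it has both properties, that is, if
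$f\mapsto f|_\Lambda$ is an isomorphism of $PW_\omega(D)$ onto
$l_2(\Lambda)$. This is the same as a Whittaker-Shannon formula
$f=\sum f(\lambda)L_\lambda$, in which the $L_\lambda$ form a Riesz basis of
$PW_\omega(D)$ and $L_\lambda(\lambda')=\delta_{\lambda\lambda'}$.

An interpolating set is $r$-separated with $r=r(A)>0$, because
$\|k_\lambda-k_{\lambda'}\|^2\ge2A$. For a sampling set the upper inequality
with $f=k_x$ bounds the number of points in a unit ball. By \eqref{osc} a
maximal $r$-separated subset is then still sampling if $r$ is small. This $r$
and the new bounds depend only on $A$ and $B$.

We call an operator in $L_2(G)$ {\it local} if it has the form
$$T_\kappa f(x)=\int_G\kappa(x,g)f(xg)\,dg,$$
where $\kappa$ is bounded, vanishes for $g$ outside a compact set, and
$$\sup_{x,g}|\kappa(xy,gz)-\kappa(x,g)|\to0\qquad\text{as }y,z\to e .$$
A {\it local projection} is an orthogonal projection of the form $h(T)$, where
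$T$ is local and self-adjoint and $h$ is a continuous real function. Recall
that two orthogonal projections satisfy $\|P-P'\|<1$ if and only if $P$ maps
$\Ran P'$ isomorphically onto $\Ran P$ [19, Lemma 2.2].
\medskip

LEMMA 1. If $PW_\omega(D)$ has a complete interpolating set, then
$\|P-E\|<1$ for some local projection $P$.
\smallskip

PROOF. Let $\Lambda$ be such a set. Take a continuous $b\ge0$ of integral one
supported in $B_\varepsilon$, and put $b_\lambda(x)=b(\lambda^{-1}x)$. For
small $\varepsilon$ these functions have disjoint supports, and by
\eqref{osc} the map $f\mapsto(\langle f,b_\lambda\rangle)$ is an isomorphism
of $PW_\omega(D)$ onto $l_2(\Lambda)$. So the projection $P$ onto the closed
span of the $b_\lambda$ maps $\Ran E$ isomorphically onto $\Ran P$. It is the
local operator with
$\kappa(x,g)=\|b\|^{-2}\sum b_\lambda(x)b_\lambda(xg)$.
\bigskip

{\bf 3.} In this section we find the limit of $E(\sigma\otimes R)$ along a
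special sequence of almost invariant functions. They will be approximate joint
eigenvectors of the symmetric operators $Y_j=-iX_j$.

Choose positive numbers $a_j$, linearly independent over $\mathbb Q$ and so
close to $d_j^2$ that
\begin{equation}\label{weights}
a_k>a\cdot\beta\quad\text{whenever }\beta\in\mathbb N^n,\ |\beta|\ge2,\
d_k=\textstyle\sum_j\beta_jd_j .
\end{equation}
Let $\Gamma\subset\mathbb R$ be the additive group generated by the $a_j$. The
monomials $Y^\alpha=Y_1^{\alpha_1}\cdots Y_n^{\alpha_n}$ form a basis of $U$,
and their {\it weights} $a\cdot\alpha$ are distinct.

Let $V$ be a vector space and $m=\sum v_\alpha\otimes Y^\alpha\in V\otimes U$.
We denote by $m[s]$ the coefficient of weight $s$; it is zero if no monomial
has this weight. Let $\nu(m)$ be the least $s$ with $m[s]\ne0$, and
$\nu(0)=\infty$. For $m\ne0$ the {\it leading coefficient} is
$\lc m=m[\nu(m)]$. With $V=\mathbb C$ this notation applies to $U$. By
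\eqref{weights} every commutator increases the weight, so any product of the
$Y_j$ equals the ordered product plus terms of greater weight. Therefore for
nonzero $m$ and $u\in U$
\begin{equation}\label{val}
\nu(mu)=\nu(m)+\nu(u),\qquad \lc(mu)=\lc(u)\lc(m).
\end{equation}
For $\delta>0$ we define a unitary operator in $L_2(G)$ by
$$W_\delta\varphi(x)=\delta^{(a_1+\dots+a_n)/2}
\varphi(\delta^{a_1}x_1,\dots,\delta^{a_n}x_n).$$

LEMMA 2. a) If $\varphi\in C_0^\infty(G)$, then
$\delta^{-a\cdot\alpha}W_\delta^{-1}Y^\alpha W_\delta\varphi\to
(-i\partial)^\alpha\varphi$ in $L_2(G)$ as $\delta\to0$.

b) There are positive $\delta_l\to0$ and unit vectors
$\varphi_l\in C_0^\infty(G)$ such that
$\|\delta_l^{-a\cdot\alpha}Y^\alpha\varphi_l-\varphi_l\|\to0$ for every
$\alpha$.
\smallskip

PROOF. By homogeneity, $X_j-\partial_j$ is a combination of fields
$x^\beta\partial_k$ with $\beta\ne0$ and $d_k=d_j+\sum\beta_id_i$. In
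$\delta^{-a_j}W_\delta^{-1}X_jW_\delta$ such a field acquires the factor
$\delta^{a_k-a_j-a\cdot\beta}$, which tends to zero by \eqref{weights}. This
proves a).

Let $\theta_l$ be the product of $e^{i(x_1+\dots+x_n)}$ and a normalized smooth
bump, so wide that $\|(-i\partial)^\alpha\theta_l-\theta_l\|<1/l$ for
$|\alpha|\le l$. By a) we can take $\varphi_l=W_{\delta_l}\theta_l$ with
$\delta_l$ sufficiently small.
\medskip

We fix these $\varphi_l$. Since $\|X_j\varphi_l\|\to0$, we have
$\|R(g)\varphi_l-\varphi_l\|\to0$ uniformly for $g$ in compact sets.

Let $\pi$ be an irreducible representation in a space $H$. Consider the right
$U$-module $\mathcal M=H^\infty\otimes U$. For
$m=\sum v_\alpha\otimes Y^\alpha\in\mathcal M$ and $\varphi\in C_0^\infty(G)$
put $m\varphi=\sum v_\alpha\otimes Y^\alpha\varphi$. Lemma 2 gives
\begin{equation}\label{eval}
\|\delta_l^{-s}m\varphi_l-m[s]\otimes\varphi_l\|\to0
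\qquad\text{if }\nu(m)\ge s .
\end{equation}
We define an endomorphism of the module $\mathcal M$ by
$$L=\sum_{j\in J}\big(\pi(Y_j)\otimes1+1\otimes Y_j\big)^2-\omega,$$
where $Y_j$ acts on $U$ by left multiplication. Then
$\big((\pi\otimes R)(D)-\omega\big)m\varphi=(Lm)\varphi$.
\medskip

LEMMA 3. There is a constant $\gamma$ such that $\nu(Lm)\le\nu(m)+\gamma$ for
all nonzero $m\in\mathcal M$.
\smallskip

PROOF. We use the virial identity. The operator
$\mathcal A=\sum d_jx_j\partial_j+Q/2$ is skew-symmetric and
$[X_j,\mathcal A]=d_jX_j$. So for $\psi\in C_0^\infty(G;H)$
$$\langle D\psi,\psi\rangle\le\sum_{j\in J}d_j\|X_j\psi\|^2
=\tfrac12\langle[D-\omega,\mathcal A]\psi,\psi\rangle
=\operatorname{Re}\langle\mathcal A\psi,(D-\omega)\psi\rangle,$$
and consequently
\begin{equation}\label{virial}
\omega\|\psi\|^2\le(\|\mathcal A\psi\|+\|\psi\|)\,\|(D-\omega)\psi\| .
\end{equation}

Fix a nonzero $\varphi\in C_0^\infty(G)$ and take
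$\psi(x)=\pi(x)(mW_\delta\varphi)(x)$. Multiplication by $\pi(x)$ is unitary in
$L_2(G;H)$ and transforms $\pi\otimes R$ into $1\otimes R$. No derivative
$\partial^\alpha\varphi$ vanishes identically, so Lemma 2a) gives for small
$\delta$
$$\|\psi\|\asymp\delta^{\nu(m)},\qquad
\|X_j\psi\|=O(\delta^{\nu(m)}),\qquad
\|(D-\omega)\psi\|=O(\delta^{\nu(Lm)}).$$
The last norm is zero if $Lm=0$. The field $\mathcal A-Q/2$ is a combination
of $X_1,\dots,X_n$ with polynomial coefficients. On the support of $\psi$ these
coefficients are $O(\delta^{-\gamma})$, where $\gamma>0$ does not depend on
$m$. Now \eqref{virial} gives
$\delta^{2\nu(m)}=O(\delta^{\nu(m)-\gamma+\nu(Lm)})$, and the lemma follows.
\medskip

Let $F\subset H^\infty$ be the kernel of $\pi(D)-\omega$. It has finite
dimension by (R2).
\medskip

LEMMA 4. There are elements $m_i\in\mathcal M$, $1\le i\le\dim F$, such that
the vectors $\lc m_i$ form a basis of $F$ and the vectors $\lc(Lm_i)$ also
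form a basis of $F$.
\smallskip

PROOF. We first reduce $L$ to $F$, as in degenerate perturbation theory [15].
Write $L=L_0+L_1$ with $L_0=(\pi(D)-\omega)\otimes1$. The operator $L_1$
increases $\nu$ by at least $a_*=\min a_j$. Let $\Pi$ be the orthogonal
projection onto $F$. Let $S$ be zero on $F$ and inverse to $\pi(D)-\omega$ on
$F^\perp$. By (R1) both preserve $H^\infty$, so they act on $\mathcal M$.
Choose $N$ with $Na_*>\gamma$, and for $x\in F\otimes U$ put
$$\Phi x=\sum_{j=0}^N(-SL_1)^jx,\qquad
Kx=\Pi L_1\sum_{j=0}^{N-1}(-SL_1)^jx .$$
Then $K$ is an endomorphism of the right module $F\otimes U$. Since $L_0x=0$
and $L_0S=1-\Pi$,
$$L\Phi x=Kx+L_1(-SL_1)^Nx .$$
If $x\ne0$, then $\Phi x$ has the same leading term as $x$, and the last
summand contains only weights greater than $\nu(x)+\gamma$. Lemma 3 therefore
shows that $Kx\ne0$ and $\lc(L\Phi x)=\lc(Kx)$.

It remains to prove the following statement. {\it If
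$x_1,\dots,x_k\in F\otimes U$ have independent leading coefficients, then the
submodule they generate contains $y_1,\dots,y_k$ such that the $\lc y_i$ span
the same space as the $\lc x_i$ and the $\lc(Ky_i)$ are independent.} Indeed,
we can then start from a basis of $F\otimes1$ and take $m_i=\Phi y_i$.

We use induction on $k$, the case $k=0$ being empty. Number the $x_i$ so that
$\nu(Kx_i)-\nu(x_i)$ is smallest for $i=1$. Choose a linear functional $\tau$
on $F$ with $\tau(\lc Kx_1)\ne0$, and put $h_i=(\tau\otimes1)Kx_i\in U$. Then
$\nu(h_1)=\nu(Kx_1)$ and $\nu(h_i)\ge\nu(Kx_i)$. The ring $U$ is a Noetherian
domain, so it has the Ore property [7]. Thus for $i\ge2$ there are $u_i\ne0$
and $u_i'$ in $U$ with $h_iu_i=h_1u_i'$. Put $z_i=x_iu_i-x_1u_i'$. Either
$u_i'=0$, or by \eqref{val}
$$\nu(x_1u_i')-\nu(x_iu_i)
=\big(\nu(h_i)-\nu(x_i)\big)-\big(\nu(h_1)-\nu(x_1)\big)\ge0 .$$
In both cases $\lc z_i$ is a nonzero multiple of $\lc x_i$ plus a multiple of
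$\lc x_1$. Also $(\tau\otimes1)Kz_i=0$.

Apply the induction hypothesis to $z_2,\dots,z_k$ to get $y_2,\dots,y_k$, and
put $y_1=x_1$. The vectors $\lc(Ky_i)$, $i\ge2$, are independent and lie in
$\ker\tau$, while $\lc(Ky_1)\notin\ker\tau$. This completes the induction.
\medskip

The next theorem is the basis of everything that follows.
\medskip

THEOREM 5. For every representation $\sigma$ there is an orthogonal projection
$\tE(\sigma)$ such that for all vectors $v$
\begin{equation}\label{limit}
\|E(\sigma\otimes R)(v\otimes\varphi_l)-\tE(\sigma)v\otimes\varphi_l\|\to0 .
\end{equation}
It respects unitary equivalence and direct integrals of irreducible
representations. If $\pi$ is irreducible, then $\tE(\pi)$ has finite rank, and
it equals $E(\pi)$ when $\omega$ is not an eigenvalue of $\pi(D)$.
\smallskip

PROOF. Suppose first that $\sigma=\pi$ is irreducible. For $t\in\Gamma$ let
$C_t\subset H^\infty\times H^\infty$ be the set of all pairs
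$$\big(m[s],(Lm)[s+t]\big),\qquad
m\in\mathcal M,\ s\in\Gamma,\ \nu(m)\ge s,\ \nu(Lm)\ge s+t .$$
By \eqref{val} the pair does not change when $(m,s)$ is replaced by
$(mY^\beta,s+a\cdot\beta)$. So any two pairs can be realized with the same
$s$, and $C_t$ is a linear space.

Let $*$ be the antilinear involution of $U$ that reverses products and fixes
the $Y_j$. The operator $L$ is symmetric for the $U$-valued form
$$\{v\otimes u,v'\otimes u'\}=\langle v,v'\rangle\,(u')^*u .$$
Comparing the coefficients of weight $2s+t$ in $\{Lm,m'\}=\{m,Lm'\}$, we get
\begin{equation}\label{sym}
\langle w,v'\rangle=\langle v,w'\rangle\qquad
\text{for }(v,w),(v',w')\in C_t .
\end{equation}

Take $m_i$ from Lemma 4 and put $v_i=\lc m_i$, $w_i=\lc(Lm_i)$,
$t_i=\nu(Lm_i)-\nu(m_i)$. The space $C_t$ contains
$$(v_i,0)\ \text{ if }t_i>t,\qquad (v_i,w_i)\ \text{ if }t_i=t,\qquad
(0,w_i)\ \text{ if }t_i<t .$$
By \eqref{sym}, $w_i\perp v_j$ whenever $t_i<t_j$. Let $F_t$ be spanned by the
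$v_i$ with $t_i\ge t$, and $F_t'$ by those with $t_i>t$. Counting dimensions,
we find
$$F\ominus F_t=\operatorname{span}\{w_i:t_i<t\},\qquad
F\ominus F_t'=\operatorname{span}\{w_i:t_i\le t\}.$$
For $t_i=t$ let $v_i'$, $w_i'$ be the orthogonal projections of $v_i$, $w_i$
onto $F_t\ominus F_t'$. They form two bases of this space. Since
$v_i-v_i'\in F_t'$ and $w_i-w_i'\in F\ominus F_t$, we have
$(v_i',w_i')\in C_t$. Hence $v_i'\mapsto w_i'$ is an invertible operator in
$F_t\ominus F_t'$ whose graph lies in $C_t$. By \eqref{sym} it is self-adjoint.

The space $F$ is the orthogonal sum of the spaces $F_t\ominus F_t'$. So it has
an orthonormal basis of vectors $v$ such that $(v,cv)\in C_t$ for some $t$ and
some real $c\ne0$. An eigenvector of $\pi(D)$ with eigenvalue
$\lambda\ne\omega$ has the same property, with $m=v\otimes1$, $t=0$ and
$c=\lambda-\omega$. Thus all of $H$ has such an orthonormal basis.

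Let $v$ belong to this basis, and let $m,s$ realize the pair $(v,cv)$. By
\eqref{eval} the vectors $\psi_l=\delta_l^{-s}m\varphi_l$ satisfy
$$\|\psi_l-v\otimes\varphi_l\|\to0,\qquad
\big\|\big((\pi\otimes R)(D)-\omega-c\delta_l^t\big)\psi_l\big\|
=o(\delta_l^t).$$
If $c>0$, the point $\omega+c\delta_l^t$ is at distance $c\delta_l^t$ from
$[0,\omega]$, and the spectral theorem gives $E(\pi\otimes R)\psi_l\to0$. If
$c<0$, it gives $(1-E(\pi\otimes R))\psi_l\to0$ in the same way. So
\eqref{limit} holds if $\tE(\pi)$ is the projection onto the span of the basis
vectors with $c<0$. This projection has the two properties stated last.

Formula \eqref{limit} determines $\tE(\sigma)$. It is the strong limit of
$I_l^*E(\sigma\otimes R)I_l$, where $I_lv=v\otimes\varphi_l$. Hence it respects
equivalence, and $\tE(\pi^y)$ is measurable in $y$ for any measurable family
of irreducible representations $\pi^y$. If $\sigma=\int^\oplus\pi^y$, then
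$\int^\oplus\tE(\pi^y)$ satisfies \eqref{limit} by dominated convergence. In
view of (R2) the proof is complete.
\medskip

We now study the dependence of $\tE(\pi_\xi)$ on $\xi$. For irreducible $\pi$
put
$$Z(\pi)=\{\xi\in\fa:\ \omega\text{ is an eigenvalue of }\pi_\xi(D)\}.$$
For $b\in L_1(G)$, and hence for $b\in C^*(G)$, the operator $\pi_\xi(b)$ is
norm continuous in $\xi$. By (R1) so is $h(\pi_\xi(D))$ for every continuous
$h$ with compact support. In particular $Z(\pi)$ is closed.
\medskip

LEMMA 6. Either $Z(\pi)$ has Lebesgue measure zero, or $Z(\pi)=\fa$ and all
the representations $\pi_\xi$ are equivalent to $\pi$.
\smallskip

PROOF. We have $\pi_\xi(D)=\pi(D)+2\sum_{j\in J}\xi(X_j)\pi(Y_j)+|\xi|^2$, and
$\|\pi(Y_j)v\|^2\le\langle\pi(D)v,v\rangle$ for $j\in J$. Therefore
$(\pi_\xi(D)-\omega)(\pi(D)+1)^{-1}$ is the identity plus a polynomial in $\xi$
with compact coefficients. Suppose that $\xi_0\notin Z(\pi)$. By the analytic
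Fredholm theorem $Z(\pi)$ meets each line through $\xi_0$ in a discrete set,
so it has measure zero.

Now let $Z(\pi)=\fa$. Let $\mathcal I_\xi$ be the kernel of $\pi_\xi$ in $U$,
and let $\mathcal I$ be the intersection of all these ideals. Suppose that
$\mathcal I_\xi\ne\mathcal I$ for some $\xi$. Under the adjoint action
$\mathcal I_\xi/\mathcal I$ is a union of finite-dimensional modules on which
$\fg$ acts nilpotently. Engel's theorem gives
$u\in\mathcal I_\xi\setminus\mathcal I$ with $[\fg,u]\subset\mathcal I$. For
every $\eta\in\fa$ the operator $\pi_\eta(u)$ then commutes with
$\pi_\eta(G)$, and by Schur's lemma it is a scalar $c(\eta)$.

Testing on a fixed smooth vector, we see that $c$ is a polynomial. Testing on
an eigenvector of $\pi_\eta(D)$ with eigenvalue $\omega$, we get
$|c(\eta)|\le C_u$ from \eqref{bern}. So $c$ is constant. Since $c(\xi)=0$, it
follows that $u\in\mathcal I$, a contradiction. Thus all the $\mathcal I_\xi$
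coincide, and (R3) applies.
\medskip

Put $Z'(\pi)=Z(\pi)$ in the first case of Lemma 6, and $Z'(\pi)=\emptyset$ in
the second.
\medskip

LEMMA 7. a) The map $\xi\mapsto\tE(\pi_\xi)$ is norm continuous at every point
outside $Z'(\pi)$.

b) If $\dim G\ge2$ and $\pi$ is not trivial, then $Z'(\pi)$ meets every sphere
centered at $0\in\fa$ in a set of surface measure zero.
\smallskip

PROOF. a) Near a point outside $Z(\pi)$ we have
$\tE(\pi_\xi)=E(\pi_\xi)=h(\pi_\xi(D))$ with one continuous compactly
supported $h$. Suppose that $Z(\pi)=\fa$. Since $\tE(\pi)$ has finite rank, it
equals $\pi(b)$ for some $b\in C^*(G)$. The equivalence of $\pi$ and $\pi_\xi$
gives $\tE(\pi_\xi)=\pi_\xi(b)$, which is continuous in $\xi$.

b) If $\pi=\chi_\theta$ with $\theta\ne0$, then $Z(\pi)$ is a sphere centered
at $-\theta$, and the claim holds because $\dim\fa\ge2$. Otherwise $\pi$ is
induced from a connected normal subgroup of codimension one. Take a nonzero
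$\eta\in\fa$ vanishing on its Lie algebra. Then $\pi_{\xi+t\eta}$ is
equivalent to $\pi_\xi$ for all real $t$. So the null set $Z'(\pi)$ is a
cylinder over a null subset of $\eta^\perp$. Away from the equator the
projection of a sphere to $\eta^\perp$ is a local diffeomorphism, and the
claim follows.
\bigskip

{\bf 4.} We can now show that the Paley-Wiener projection is as far as
possible from all local projections.
\medskip

THEOREM 8. If $\dim G\ge2$, then $\|P-E\|=1$ for every local projection $P$.
\smallskip

PROOF. Suppose that $P=h(T_{\kappa_0})$ and $\|P-E\|=q<1$. Let $G$ act on
kernels by $(\kappa\cdot y)(x,g)=\kappa(yx,g)$. Let $\Omega$ be the closure of
the orbit of $\kappa_0$ under locally uniform convergence. It is compact and
metrizable by the Arzel\`a-Ascoli theorem. The map $\kappa\mapsto T_\kappa$ is
bounded and strongly continuous on $\Omega$. The operator
$T_{\kappa_0\cdot y}$ is conjugate to $T_{\kappa_0}$ by a left translation, and
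left translations commute with $E$. Hence for every $\kappa\in\Omega$ the
operator $T_\kappa$ is self-adjoint, $h(T_\kappa)$ is a projection, and
$\|h(T_\kappa)-E\|\le q$.

Since $G$ is amenable, $\Omega$ carries an invariant probability measure $\mu$.
Let $\rho(g)f(\kappa)=f(\kappa\cdot g)$ be the representation in
$L_2(\Omega,\mu)$, and let $M_g$ be multiplication by the function
$\kappa\mapsto\kappa(e,g)$. For any representation $\sigma$ put
$$T^\sigma=\int_GM_g\rho(g)\otimes\sigma(g)\,dg .$$
The unitary map $f(\kappa,x)\mapsto f(\kappa\cdot x,x)$ of
$L_2(\Omega\times G)$ transforms $\rho\otimes R$ into $1\otimes R$, and $T^R$
into $\int^\oplus T_\kappa\,d\mu(\kappa)$. So for $\sigma=R$ the operator
$T^\sigma$ is self-adjoint, $h(T^\sigma)$ is a projection, and
\begin{equation}\label{transfer}
\|h(T^\sigma)-E(\rho\otimes\sigma)\|\le q .
\end{equation}
The same is true for $\sigma=\chi_\xi\otimes R$, which is equivalent to $R$.

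Let $I_lv=v\otimes\varphi_l$ as before. The almost invariance of $\varphi_l$
gives
$$\|T^{\chi_\xi\otimes R}I_l-I_lT^{\chi_\xi}\|\to0 .$$
Thus $T^{\chi_\xi}$ is self-adjoint, and by polynomial approximation the same
relation holds for any continuous function of the two operators. Applying it
to $h^2-h$, we see that $P_\xi=h(T^{\chi_\xi})$ is a projection. Applying it to
$h$, and using \eqref{transfer} and Theorem 5, we obtain
\begin{equation}\label{close}
\|P_\xi-\tE(\rho_\xi)\|\le q\qquad\text{for all }\xi\in\fa .
\end{equation}
The operator $T^{\chi_\xi}$, and with it $P_\xi$, is norm continuous in $\xi$.

Write $\rho=\int^\oplus\pi^y\,dy$ with irreducible $\pi^y$ and a finite measure
$dy$. The constants are invariant, so $\pi^y$ is trivial on a set of positive
measure. Let $\Pi_0\ne0$ be the projection onto this part of the integral.

The set of pairs $(y,\xi)$ with $\xi\in Z'(\pi^y)$ is measurable. Indeed, take
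a continuous compactly supported $h_0$, $0\le h_0\le1$, equal to one only at
$\omega$. Then $\|h_0(\pi^y_\xi(D))\|$ is measurable in $y$ and continuous in
$\xi$, and it equals one exactly when $\xi\in Z(\pi^y)$. The condition
$Z(\pi^y)=\fa$ can be checked on a countable dense set.

By Lemma 7b) and Fubini's theorem there is a point $\xi$ with $|\xi|^2=\omega$
such that $\xi\notin Z'(\pi^y)$ for almost all nontrivial $\pi^y$. For these
$y$ Lemma 7a) gives $\tE(\pi^y_{t\xi})\to\tE(\pi^y_\xi)$ as $t\to1$. For trivial
$\pi^y$ the projection $\tE(\pi^y_{t\xi})$ equals $1$ if $0<t<1$ and $0$ if
$t>1$. Hence $\tE(\rho_{t\xi})$ converges strongly to a projection $E_+$ as
$t\downarrow1$, and to the projection $E_+ +\Pi_0$ as $t\uparrow1$.

By \eqref{close} both limits are within distance $q$ of $P_\xi$. So $P_\xi$
maps both $\Ran(E_+ +\Pi_0)$ and its proper subspace $\Ran E_+$ bijectively
onto $\Ran P_\xi$. This is impossible.
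\medskip

Lemma 1, Theorem 8 and the classical formula on the line give our main result.
\medskip

THEOREM 9. Let $G$ be a nontrivial graded group and $\omega>0$. The space
$PW_\omega(D)$ has a complete interpolating set if and only if $G=\mathbb R$.
In particular there is no such set on any Heisenberg group.
\medskip

To state the consequence for the sampling rate we use the Beurling densities
$$\dens^-\Lambda=\liminf_{r\to\infty}\inf_x
\frac{\#(\Lambda\cap xB_r)}{|B_r|},\qquad
\dens^+\Lambda=\limsup_{r\to\infty}\sup_x
\frac{\#(\Lambda\cap xB_r)}{|B_r|}.$$

THEOREM 10. Let $\dim G\ge2$. For any $A,B>0$ there is $\varepsilon>0$ such that

a) every sampling set with bounds $A,B$ has
$\dens^-\Lambda\ge N_\omega+\varepsilon$;

b) every interpolating set with bounds $A,B$ has
$\dens^+\Lambda\le N_\omega-\varepsilon$.
\smallskip

PROOF. We follow the approach by invariant measures of [9] and [10]; in [10] it
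produces Riesz bases from exponential systems of critical density.

By Section 2 it suffices to consider $r$-separated sets with a fixed $r$. Let
$\mathcal X$ be the family of all $r$-separated sets that are sampling, in case
a), or interpolating, in case b), with the given bounds. We give it the
topology of vague convergence of counting measures. The defining inequalities
pass to limits; in case a) this follows from the uniform tail estimate in
\eqref{pp}. So $\mathcal X$ is a compact metrizable space on which $G$ acts by
left translations.

For an invariant probability measure $\mu$ on $\mathcal X$ the mean counting
measure is a multiple $\iota(\mu)\,dx$ of Haar measure. The function $\iota$ is
continuous on the compact set of such $\mu$. Both densities of any
$\Lambda\in\mathcal X$ are values of $\iota$. To see this, choose balls
$x_jB_{r_j}$, $r_j\to\infty$, along which the density is attained, average the
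point masses at $y^{-1}\Lambda$ over $y\in x_jB_{r_j}$, and take a weak limit.
It is invariant and has the required value of $\iota$, because
$|B_{s+1}|/|B_s|\to1$. So it is enough to prove that $\iota(\mu)>N_\omega$ in
case a) and $\iota(\mu)<N_\omega$ in case b).

The operator $S_\Lambda f=\sum f(\lambda)k_\lambda$ is strongly continuous in
$\Lambda$. Therefore the vectors
$$e_\lambda=\lim_{t\downarrow0}(S_\Lambda+t)^{-1/2}k_\lambda,
\qquad\lambda\in\Lambda,$$
depend measurably on $(\Lambda,\lambda)$. In case a) they form a Parseval frame
of $PW_\omega(D)$. In case b) they form an orthonormal basis of the closed span
of the $k_\lambda$. The $\mu$-mean of the measure
$\sum_\lambda\delta_\lambda\otimes|e_\lambda(x)|^2dx$ on $G\times G$ is
invariant under simultaneous left translations. In the coordinates
$(\lambda,\lambda^{-1}x)$ it is thus a product with first factor Haar measure.
Since $G$ is unimodular, its marginals in $\lambda$ and in $x$ coincide (the
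mass transport principle). So for every $s$
$$\int_{\mathcal X}\sum_{\lambda\in\Lambda\cap B_s}\|e_\lambda\|^2\,d\mu
=\int_{\mathcal X}\int_{B_s}\sum_{\lambda\in\Lambda}
|\langle e_\lambda,k_x\rangle|^2\,dx\,d\mu .$$

In case a) the right side is $N_\omega|B_s|$ and the left side is at most
$\iota(\mu)|B_s|$. If $\iota(\mu)=N_\omega$, then almost surely all
$e_\lambda$ have norm one, and so form an orthonormal basis. In case b) the
left side is $\iota(\mu)|B_s|$ and the right side is at most $N_\omega|B_s|$.
If $\iota(\mu)=N_\omega$, then almost surely all $k_x$ lie in the closed span
of the $k_\lambda$. In both cases equality would make almost every $\Lambda$
complete interpolating, contrary to Theorem 9.
\medskip

By the results of [2], [3] mentioned in Section 1, $\varepsilon$ cannot be
chosen independently of the bounds.
\bigskip

{\bf 5.} We finish with an application to manifolds. Let $M$ be a compact
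connected manifold without boundary, with a smooth positive measure. Let
$Z_1,\dots,Z_r$ be smooth vector fields satisfying H\"ormander's condition, and
put $\Delta=\sum Z_i^*Z_i$. Let $PW_\omega(\Delta)$ be the span of the
eigenfunctions with eigenvalues at most $\omega$. Consider all sets
$\Lambda\subset M$ of exactly $\dim PW_\omega(\Delta)$ points and all weights
$w_\lambda>0$ such that
\begin{equation}\label{mz}
\|f\|^2\le\sum_{\lambda\in\Lambda}w_\lambda|f(\lambda)|^2\le B\|f\|^2,
\qquad f\in PW_\omega(\Delta).
\end{equation}
Let $B(\omega)$ be the infimum of the possible constants $B$.

We use two known facts about the heat kernel $p_t(x,y)$, the control distance
$d$ and the volume $V(x,s)$ of its balls.

\smallskip
(M1) The volume is doubling [18]. For $0<t\le1$ one has, by [14],
$$p_t(x,x)\ge\frac{c}{V(x,\sqrt t)},\qquad
p_t(x,y)+\sqrt t\,|Z_ip_t(x,y)|\le\frac{Ce^{-cd(x,y)^2/t}}{V(x,\sqrt t)},$$
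where $Z_i$ acts on $x$.

(M2) There is a regular point $o\in M$. Privileged coordinates identify a
neighborhood of $o$ with a neighborhood of $e$ in a stratified group $G$ of the
same dimension, and $d(o,x)$ is comparable there with the distance from $e$ to
$x$ in $G$ [1]. Write $\varepsilon x$ for the dilations of $G$. As
$\varepsilon\to0$, the function
$\varepsilon^Qp_{\varepsilon^2t}(\varepsilon x,\varepsilon y)$ converges
locally uniformly to the heat kernel of a sub-Laplacian $D$ on $G$, with Haar
measure normalized to agree with the measure of $M$ at $o$ [4, Theorem A].
\medskip

THEOREM 11. If $\dim M\ge2$, then $B(\omega)\to\infty$ as $\omega\to\infty$.
\smallskip

PROOF. We rescale to the tangent group, as is done for holomorphic sections in
[17]. In the Riemannian case this group is $\mathbb R^n$, and [19] or [25] can
replace Theorem 9.

Suppose that \eqref{mz} holds with one $B$ for sets $\Lambda_j$ and bandwidths
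$\omega_j\to\infty$. For $\varepsilon=\omega_j^{-1/2}$ we multiply $\Delta$ by
$\varepsilon^2$, the distance by $\varepsilon^{-1}$, and the measure and the
weights by $\varepsilon^{-Q}$. We use $x\mapsto\varepsilon x$ as a chart and
keep the old notation. The bandwidth is now $1$, and (M1) holds for
$t\le\omega_j$ with the same constants. Let $K_j(x,y)$ be the reproducing
kernel and $V(x)=V(x,1)$. The number of points equals the dimension, so the
functions $w_\lambda^{1/2}K_j(\cdot,\lambda)$ form a Riesz basis with bounds
$1,B$. In particular $1\le w_\lambda K_j(\lambda,\lambda)\le B$.

We first bound the weights on the whole manifold. The eigenfunction expansion
gives
$$p_{2t}(x,x)-e^{-t}p_t(x,x)\le K_j(x,x)\le e\,p_1(x,x).$$
Taking a large fixed $t$ we get $K_j(x,x)\asymp1/V(x)$ for large $j$. Any
$f\in PW_1(\Delta)$ equals $e^{-\Delta}g$ with $\|g\|\le e\|f\|$, so
$|Z_if(x)|\le CV(x)^{-1/2}\|f\|$. Hence $K_j(y,x)\ge K_j(x,x)/2$ when
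$d(x,y)\le c$. The upper bound in \eqref{mz} for $f=K_j(\cdot,x)$ now shows that
the total weight of the ball of radius $c$ about $x$ is at most $CV(x)$. With
(M1) this gives
\begin{equation}\label{tail}
\sum_{\lambda\in\Lambda_j,\ d(\lambda,z)\ge s}w_\lambda\,p_1(\lambda,z)
\le Ce^{-cs^2},\qquad z\in M,\ s\ge0 .
\end{equation}

Next, let $h$ be continuous on $[0,1]$ and zero on $(1,\infty)$. We claim that
the kernel of $h(\Delta)$ converges locally uniformly on $G\times G$ to that of
$h(D)$. Let $x_j\to x$, $y_j\to y$ and $\zeta\in\mathbb C$. Put the mass
$|u(x_j)+\zeta u(y_j)|^2$ at the eigenvalue of each member $u$ of an
orthonormal eigenbasis. By (M2) the Laplace transforms of these positive
measures converge, so the measures converge vaguely to the corresponding
spectral measure of $D$. The latter has no atom at $1$. Otherwise dilations
would produce uncountably many orthogonal eigenfunctions in $L_2(G)$. The claim
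follows by polarization.

In particular $K_j(x,y)\to k_y(x)$, where $k_y$ is the kernel of $PW_1(D)$. The
lower Riesz bound shows that on each compact subset of $G$ the sets $\Lambda_j$
are eventually separated, with one separation constant. Along a subsequence
they converge to a separated set $\Lambda\subset G$, and the weights converge
to numbers $w_\lambda\in[1/N_1,B/N_1]$. The Riesz bounds pass to the limit, so
$\Lambda$ is interpolating for $PW_1(D)$.

It remains to show that $\Lambda$ is sampling. For a finite sum
$f=\sum c_ik_{y_i}$ put $f_j=\sum c_iK_j(\cdot,y_i)$, $g_j=e^\Delta f_j$ and
$g=e^Df$. By the claim, $f_j\to f$ and $g_j\to g$ locally uniformly, and also
$\|f_j\|\to\|f\|$ and $\|g_j\|\to\|g\|$. Hence
$$\lim_{s\to\infty}\limsup_{j\to\infty}\int_{d(o,z)\ge s}|g_j(z)|^2\,dz=0 .$$
Since $p_1(\lambda,\cdot)$ is a probability density,
$|f_j(\lambda)|^2\le\int p_1(\lambda,z)|g_j(z)|^2dz$. So by \eqref{tail}
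$$\sum_{\lambda\in\Lambda_j,\ d(o,\lambda)\ge2s}w_\lambda|f_j(\lambda)|^2
\le Ce^{-cs^2}\|g_j\|^2+C\int_{d(o,z)\ge s}|g_j(z)|^2\,dz .$$
We may therefore pass to the limit in \eqref{mz} and get
$\|f\|^2\le\sum_{\lambda\in\Lambda}w_\lambda|f(\lambda)|^2$. Such $f$ are
dense, and by \eqref{pp} the inequality extends to all of $PW_1(D)$. Thus
$\Lambda$ is a complete interpolating set on a stratified group of dimension at
least two. This contradicts Theorem 9.
\bigskip

\begin{center}{\it References}\end{center}
\medskip

1. A. Bella\"\i che, The tangent space in sub-Riemannian geometry, in
``Sub-Riemannian Geometry'', Progr. Math. 144, Birkh\"auser, 1996, 1--78.

2. M. Bownik, J. T. van Velthoven, Frame redundancy and Beurling density,
arXiv:2509.11887.

3. M. Bownik, J. T. van Velthoven, Riesz sequences near the critical density,
arXiv:2609.21589.

4. Y. Colin de Verdi\`ere, L. Hillairet, E. Tr\'elat, Small-time asymptotics of
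hypoelliptic heat kernels near the diagonal, nilpotentization and related
results, Ann. H. Lebesgue 4 (2021), 897--971; arXiv:2004.06461.

5. L. Corwin, F. P. Greenleaf, Representations of Nilpotent Lie Groups and
Their Applications, Part I, Cambridge University Press, 1990.

6. B. Currey, A. Mayeli, A density condition for interpolation on the
Heisenberg group, arXiv:1007.4043.

7. J. Dixmier, Enveloping Algebras, North-Holland, 1977.

8. A. F. M. ter Elst, D. W. Robinson, Weighted subcoercive operators on Lie
groups, J. Funct. Anal. 157 (1998), 88--163.

9. U. Enstad, S. Raum, A dynamical approach to sampling and interpolation in
unimodular groups, Trans. Amer. Math. Soc. 378 (2025).

10. U. Enstad, J. T. van Velthoven, Exponential frames and Riesz sequences at
the critical density, arXiv:2511.20438.

11. U. Enstad, J. T. van Velthoven, A Balian-Low theorem for nilpotent Lie
groups, arXiv:2610.03200.

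12. H. F\"uhr, K. Gr\"ochenig, Sampling theorems on locally compact groups from
oscillation estimates, Math. Z. 255 (2007), 177--194.

13. H. F\"uhr, K. Gr\"ochenig, A. Haimi, A. Klotz, J. L. Romero, Density of
sampling and interpolation in reproducing kernel Hilbert spaces, J. London
Math. Soc. 96 (2017), 663--686.

14. D. Jerison, A. S\'anchez-Calle, Estimates for the heat kernel for a sum of
squares of vector fields, Indiana Univ. Math. J. 35 (1986), 835--854.

15. T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.

16. H. J. Landau, Necessary density conditions for sampling and interpolation
of certain entire functions, Acta Math. 117 (1967), 37--52.

17. N. Lev, J. Ortega-Cerd\`a, Equidistribution estimates for Fekete points on
complex manifolds, J. Eur. Math. Soc. 18 (2016), 425--464.

18. A. Nagel, E. M. Stein, S. Wainger, Balls and metrics defined by vector
fields I, Acta Math. 155 (1985), 103--147.

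19. J. Ortega-Cerd\`a, There are no Riesz bases of exponentials in balls and
triangles, arXiv:2609.18426.

20. N. V. Pedersen, On the infinitesimal kernel of irreducible representations
of nilpotent Lie groups, Bull. Soc. Math. France 112 (1984), 423--467.

21. I. Pesenson, Reconstruction of Paley-Wiener functions on the Heisenberg
group, arXiv, August 2011.

22. I. Pesenson, Sampling of Paley-Wiener functions on stratified groups,
J. Fourier Anal. Appl. 4 (1998), 271--281.

23. R. Tessera, Volume of spheres in doubling metric measured spaces and in
groups of polynomial growth, Bull. Soc. Math. France 135 (2007), 47--64.

24. N. Th. Varopoulos, L. Saloff-Coste, T. Coulhon, Analysis and Geometry on
Groups, Cambridge University Press, 1992.

25. Z. Wan, Sets with no Riesz bases of exponentials, arXiv:2609.16674.

\end{document}
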